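# Decoherence, Recoverability and the Least Unstable Orbit in Quantum Chaotic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loss of reversibility in a quantum chaotic map coupled to a bath is studied with arbitrary encoding and recovery operations allowed. The systems are nonlinear, uniformly hyperbolic deformations of the cat map, with Planck constant $h$ and noise variance $h^2\log^3(1/h)\le\sigma^2\le h$ per step. We prove that the largest dimension recoverable after $t$ steps is, within constant factors, $\max\{1,(h/\sigma^2)e^{-\lambda_*t}\}$. Here $\lambda_*$ is the smallest Lyapunov exponent of any invariant measure, which can be an arbitrarily small fraction of the Kolmogorov–Sinai entropy. Plain time reversal attains this dimension. A bounded number of steps after $\lambda_*^{-1}\log(h/\sigma^2)$, the evolution of all states is close to a measurement followed by a preparation. In contrast, the elliptic cat map, and the kicked rotor with an elliptic orbit, store a qubit for a time that grows as a power of $h/\sigma^2$.

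## 1. Introduction and Summary

### 1.1 Entropy versus Recoverability

Shiokawa and Hu [1] coupled the quantum cat map and the kicked rotor to a high-temperature Ohmic bath. They found numerically that a reversible stage gives way to an irreversible one, and that hyperbolic maps decohere faster than elliptic ones. Their diagnostics were the entropy of an evolving packet and the failure of time reversal. Their picture follows Zurek and Paz [2], who argued that entropy is produced at the Kolmogorov–Sinai rate $\lambda_{\rm KS}$ (see also [3]).

These diagnostics do not decide whether quantum information has been lost. Other initial states may survive longer, and a better recovery operation may succeed where time reversal fails. We optimize over both and locate the transition to within a bounded number of steps.

### 1.2 Decoherence in Linear and Nonlinear Systems

For linear dynamics on the plane the evolution is a Gaussian channel, and Holevo's criterion [4] decides when it breaks entanglement. Diósi and Kiefer [5] and Brodier and Ozorio de Almeida [6] computed the related time at which all Wigner functions become positive. The latter authors found that instability controls this time for the inverted oscillator, and conjectured similar behavior in chaotic systems. A linear system has only one stretching rate, so these results cannot say which rate matters in general.

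For nonlinear Anosov maps, Fannjiang, Nonnenmacher and Wołowski [7] proved logarithmic relaxation to equilibrium when $\sigma>\hbar^{1/E}$, with $E>1$ depending on the map. Hernández, Ranard and Riedel proved quantum–classical correspondence for diffusion $\sigma^2\gg\hbar^{4/3}$ [8], and showed that this threshold cannot be lowered in general [9]. Entanglement-breaking times and capacities of iterated channels have been bounded in abstract settings [10, 11]. I know of no earlier determination of either quantity for a nonlinear chaotic system. The result below also holds far beneath the $\hbar^{4/3}$ threshold.

### 1.3 The Time Scale of Irreversibility

The answer can be guessed as follows. The bath resolves position to a length $\ell\sim h/\sigma$. The trajectories that stay within $\ell$ of an orbit with exponent $\lambda$ for $t$ steps fill an area $\ell^2e^{-\lambda t}$. This area holds $(h/\sigma^2)e^{-\lambda t}$ quantum states which the bath cannot tell apart. The least unstable orbit holds the most, and its last state is used up at

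$$t_*=\lambda_*^{-1}\log(h/\sigma^2).\tag{1.1}$$

Section 2 defines the model and states the theorem. Section 3 constructs the protected states. Section 4 proves that no other encoding does better by more than a constant factor. Section 5 completes the proof and treats the elliptic map and the kicked rotor.

Two ideas are borrowed from closed systems. One is to center a packet at the middle of the time interval, as in [12]. The other is to follow states attached to unstable curves, as in [13].

## 2. Kicked Maps in a Bath

### 2.1 The Classical Map

Write $e(x)=e^{2\pi ix}$. Let $W(q)=mq^2/2+V(q)$, with $m$ an integer and $V$ real, smooth and 1-periodic. Put $F=W'$. On the unit torus consider

$$\kappa(q,p)=(p+F(q),\,-q),\qquad D\kappa=\begin{pmatrix}F'&1\\-1&0\end{pmatrix}.\tag{2.1}$$

Orbits $x_s=(q_s,p_s)$ satisfy $q_{s+1}+q_{s-1}=F(q_s)$. For $V=0$, the cases $m=0$ and $m=4$ are the elliptic and hyperbolic cat maps of [1], the second up to a shear. The case $m=2$ is the kicked rotor on the torus. The involution $(q,p)\mapsto(q,-p-F(q))$ conjugates $\kappa$ to $\kappa^{-1}$.

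We call the map *hyperbolic* if $\min F'>2$, and then define $\theta\in(0,1)$ by $\theta+\theta^{-1}=\min F'$. The recursion

$$J(x_s)=F'(q_s)-1/J(x_{s-1})\tag{2.2}$$

contracts by $\theta^2$ on $[\theta^{-1},\infty)$, so it defines a Hölder function $J\ge\theta^{-1}$. The vectors $(1,-1/J(x_{s-1}))$ form an invariant line field, stretched by $J(x_s)$ at each step. The involution supplies a transverse contracting field. Thus $\kappa$ is an area-preserving Anosov map, and in particular transitive. Define

$$\lambda_*=\min_\mu\int\log J\,d\mu>0,$$

where $\mu$ runs over invariant probability measures. Lebesgue measure gives $\lambda_{\rm KS}\ge\lambda_*$.

We use one result of ergodic optimization [14]. For a Hölder function $A$ over a transitive $C^2$ Anosov diffeomorphism, there is a Hölder $u$ with $A\ge\min_\mu\int A\,d\mu+u\circ\kappa-u$. Equality then holds on the support of a minimizing measure. Taking $A=\log J$ gives, for every orbit,

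$$J(x_1)\cdots J(x_n)\ge c\,e^{\lambda_*n}.\tag{2.3}$$

For an orbit in that support the reverse bound also holds. Since $\det D\kappa=1$, such an orbit satisfies

$$\|D\kappa^n(x_s)\|\le Ce^{\lambda_*|n|}\qquad(s,n\in\mathbb Z).\tag{2.4}$$

### 2.2 The Quantum Map and the Bath

Let $h=2\pi\hbar=1/N$, with $mN$ even. States are functions on the $N$ points of $h\mathbb Z/\mathbb Z$, and

$$U(q',q)=N^{-1/2}e\big(NW(q)-Nqq'\big).$$

Let $(S\psi)(q)=\psi(q+h)$, and put $\tilde F(q)=N[W(q)-W(q-h)]=F(q)+O(h)$. Comparing kernels gives the exact identities

$$SU=U\,e(-\hat q),\qquad e(\hat q)\,U=US\,e(\tilde F(\hat q)).\tag{2.5}$$

As in [1], we keep the white noise kernel of the influence functional and omit dissipation. To respect periodicity, independent baths couple to $\cos2\pi q$ and $\sin2\pi q$, which amounts to the random-phase coupling of [15]. One step of noise is

$$(\Delta\rho)(q,q')=e^{-\gamma[1-\cos2\pi(q-q')]}\rho(q,q'),\qquad\text{that is,}\quad\Delta\rho=\mathbb E\,\big[e(n\hat q)\,\rho\,e(-n\hat q)\big].\tag{2.6}$$

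Here $n$ is the difference of two independent Poisson variables of mean $\gamma/2$. The momentum kick $nh$ has variance $\sigma^2=\gamma h^2$, so $N/\gamma=h/\sigma^2$.

The open map is $\Lambda\rho=\Delta(U\rho U^*)$. We write $\Lambda^t\rho=\Gamma_T(U\rho U^*)$ with $T=t-1$. Thus $\Gamma_T$ consists of $T+1$ noise steps separated by $T$ unitaries.

### 2.3 The Recoverable Dimension

Let $d_\varepsilon(t)$ be the largest $d$ for which some encoding channel and decoding channel carry a $d$-level system through $\Lambda^t$ with entanglement fidelity at least $1-\varepsilon$. Its logarithm is the one-shot quantum capacity.

Distances between channels are in the diamond norm, so they cover all inputs, including entangled ones. A channel has *rank at most $k$* if it can be written with Kraus operators each of rank at most $k$. Rank one means measure-and-prepare, or equivalently entanglement breaking [16].

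**Theorem.** *Let the map be hyperbolic, fix $0<\varepsilon<1$, and put*

$$R_t=(N/\gamma)\,e^{-\lambda_*t}.$$

*There is a constant $C_\varepsilon$, depending only on $F$ and $\varepsilon$, such that the following hold for $N\ge C_\varepsilon$, $(\log N)^3\le\gamma\le N$ and all $t\ge2$.*

*(a) On some subspace of dimension $\lfloor R_t/C_\varepsilon\rfloor$, the channel $\Lambda^t$ is within $\varepsilon$ of conjugation by $U^t$.*

*(b) The channel $\Lambda^t$ is within $\varepsilon$ of a channel of rank at most $\lceil C_\varepsilon R_t\rceil$. In particular, it is within $\varepsilon$ of a measure-and-prepare channel once $R_t\le1/C_\varepsilon$.*

*(c) $C_\varepsilon^{-1}\max(1,R_t)\le d_\varepsilon(t)\le C_\varepsilon\max(1,R_t)$.*

*In the wider range $\gamma/\log N\to\infty$, $\gamma\le N$, one has $\log d_\varepsilon(t)=\log\max(1,R_t)+o(\log N)$, uniformly in $t\ge2$.*

The range of noise is optimal up to logarithms. At $\gamma=N$ the reversible stage already has bounded length. For $\gamma\ll1/\log N$, with probability tending to one, no kick occurs in a logarithmic time.

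Below, $c$, $C$ and a small constant $\delta_*$ depend only on $F$, and in Section 3 also on $A$ and $\lambda$. We use $|e(x)-1|\ge4|x|$ for $|x|\le1/2$.

## 3. Localization on an Orbit and Reversibility

This section does not assume hyperbolicity.

**Proposition 1.** *Let an orbit satisfy $\|D\kappa^n(x_s)\|\le Ae^{\lambda|n|}$ for all $s,n$. Let $0<\eta<1$, $T\ge1$ and $\gamma\le N$. There is a $d$-dimensional subspace on which $\Gamma_T$ is within $\eta$ of conjugation by $U^T$ in each of these cases:*

*(i) $\lambda>0$, $\gamma\ge C$, and $d\le c\eta^2(N/\gamma)\exp[-(\lambda+C\gamma^{-1/2})T]$;*

*(ii) $\lambda=0$, $\gamma\ge1$, $d=2$, and $T\le c\eta(N/\gamma)^{1/4}$.*

### 3.1 Propagation along the Orbit

Fix $\delta$ with $2\sqrt{d/N}\le\delta\le\delta_*$. Define

$$Q_s=e(\hat q-q_s),\qquad P_s=e(-p_s)S,\qquad Z_s\psi=\big((Q_s-1)\psi,\ (P_s-1)\psi\big).$$

By (2.5),

$$P_{s+1}U=UQ_s^{-1},\qquad Q_{s+1}U=UE_sP_s,\qquad E_s=e\big(\tilde F(\hat q+h)-F(q_s)\big).$$

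Suppose $\psi$ is supported within $\delta$ of $q_s$. Write $E_sP_s-1=(E_s-1)+E_s(P_s-1)$. Within $2\delta$ of $q_s$ we have pointwise

$$E_s-1=F'(q_s)(Q_s-1)+O(\delta|Q_s-1|+h),\qquad Q_s^{-1}-1=-(Q_s-1)(1+O(\delta)).$$

In particular $E_s=1+O(\delta)$ there. It follows that

$$Z_{s+1}U\psi=(D\kappa(x_s)\otimes U)Z_s\psi+O\big(\delta\|Z_s\psi\|+h\|\psi\|\big).\tag{3.1}$$

Take $L=\lceil\sqrt{dN}\rceil$ consecutive lattice points around $q_0$. Let $\mathcal C$ consist of the functions $e(Np_0q)u(q)$, with $u$ in the span of the first $d$ Dirichlet sine modes on these points. Since $\|(S-1)u\|\le(\pi d/L)\|u\|$, every unit vector $\psi_0\in\mathcal C$ has $\|Z_0\psi_0\|\le C\sqrt{d/N}$.

Let $0\le\zeta_s\le1$ be a cutoff with Lipschitz constant $2/\delta$, equal to one within $\delta/2$ of $q_s$ and zero beyond $\delta$. Set $\psi_{s+1}=\zeta_{s+1}U\psi_s$ and $z_s=\|Z_s\psi_s\|$. Commuting $\zeta_{s+1}$ with $Z_{s+1}$ costs $O(h/\delta)$. Iterating (3.1) therefore gives

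$$z_s\le Ae^{\lambda s}z_0+C\sum_{r<s}e^{\lambda(s-1-r)}(\delta z_r+h/\delta).$$

By the discrete Gronwall inequality,

$$z_s\le\bar z_s:=Ce^{(\lambda+C\delta)s}\Big(\sqrt{d/N}+\frac h\delta\sum_{r<s}e^{-\lambda r}\Big).\tag{3.2}$$

The cutoff removes little, because (3.1) and Chebyshev's inequality give

$$\|U\psi_s-\psi_{s+1}\|\le\|(Q_{s+1}-1)U\psi_s\|/(2\delta)\le C\bar z_s/\delta.\tag{3.3}$$

For negative times use the antiunitary involution $\Theta\psi=\overline{e(NW(\hat q))\psi}$. It preserves $|\psi(q)|$ and satisfies $U\Theta U=\Theta$. The reversed orbit starts at $(q_0,-p_0-F(q_0))$ and obeys the same derivative bound, up to a constant.

The vector $\Theta\psi_0$ obeys the initial bound for that orbit, since $\tilde F(q+h)-F(q_0)=O(Lh)$ on its support. Propagate it as above and apply $\Theta$ again. This defines $\psi_s$ for $s<0$, with $\|(Q_s-1)\psi_s\|\le\bar z_{|s|}$ and with (3.3) holding with $\bar z_{|s|}$.

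### 3.2 The Effect of the Bath

Let time run from $-T_1$ to $T_2$, where $T_1+T_2=T$ and both are at most $\lceil T/2\rceil$. The subspace we want is $U^{-T_1}\mathcal C$.

Up to a phase, the kick at time $s$ is $Q_s^{n_s}$, and $\|(Q_s^{n}-1)\psi_s\|\le|n|\bar z_{|s|}$. Let $\mathcal U_n$ be the product of all kicks and unitaries. Telescoping along the vectors $\psi_s$ gives

$$\|\mathcal U_nU^{-T_1}\psi_0-U^{T_2}\psi_0\|\le\sum_s\big(|n_s|+C/\delta\big)\bar z_{|s|}.$$

This is uniform over unit vectors of $\mathcal C$, so it is an operator norm bound. Since $\mathbb E|n_s|\le\sqrt\gamma$, the diamond distance is at most

$$C(\sqrt\gamma+1/\delta)\sum_{s=0}^{\lceil T/2\rceil}\bar z_s.\tag{3.4}$$

In case (i) choose $\delta=\gamma^{-1/2}$. Then $h/\delta\le\sqrt h$, and (3.4) is at most $C\sqrt{\gamma d/N}\,e^{(\lambda+C\delta)T/2}$.

In case (ii) choose $\delta=\delta_*/T$. Then (3.4) is at most $CT(\sqrt\gamma+T)(N^{-1/2}+T^2/N)$.

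For small $c$, both bounds are at most $\eta$, and the condition $2\sqrt{d/N}\le\delta$ holds. This proves Proposition 1. ∎

## 4. Unstable Curves and Decoherence

The map is now hyperbolic.

**Proposition 2.** *Let $0<\eta<1$, $T\ge1$, $\gamma\le N$, and suppose $\delta:=\eta^{-3/2}(T/\gamma)^{1/2}\le\delta_*$. Then $\Gamma_T$ is within $C\eta$ of a channel of rank at most*

$$k=\big\lceil\eta^{-2}(N/\gamma)\,e^{-(\lambda_*-C\delta)T}\big\rceil.$$

We first insert position measurements that the noise hides. Given their record, every input is squeezed onto one unstable curve. Little freedom then remains within the final resolution length.

### 4.1 Measurements Hidden by the Noise

For $a<1/2$ let $\chi_a(q)=a^{-1/2}\cos(\pi q/2a)$ on $|q|\le a$, and zero elsewhere on the circle. Define

$$\mathcal M_a\rho=\int_0^1\chi_a(\hat q-y)\,\rho\,\chi_a(\hat q-y)\,dy.$$

This measurement is also a random kick. Its law $\nu(n)=|\hat\chi_a(n)|^2$ is symmetric, with variance $\|\chi_a'\|_2^2/4\pi^2=1/(16a^2)$.

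Let $\mathsf P$ be the law of $n$ in (2.6). The first difference of a Poisson law of mean $\mu$ has $\ell^1$ norm $\mathbb E|1-n/\mu|\le\mu^{-1/2}$. As $\mathsf P$ is a convolution of two such laws, one of them reflected, its second difference has norm at most $2/\gamma$. Hence

$$\|\mathsf P(\cdot+j)+\mathsf P(\cdot-j)-2\mathsf P\|_1\le2j^2/\gamma.$$

Averaging over $\nu$ gives

$$\|\Delta\mathcal M_a-\Delta\|_\diamond\le\|\mathsf P*\nu-\mathsf P\|_1\le1/(16\gamma a^2).\tag{4.1}$$

Put $\delta_0=(\eta\gamma)^{-1/2}$, so that $\delta=\sqrt T\delta_0/\eta$ and $h\le\delta_0^2$. Label the noise steps $0,\dots,T$. Insert $\mathcal M_{\delta_0}$ before step $0$, and $\mathcal M_\delta$ before each of the steps $1,\dots,T$. Insert a further $\mathcal M_{\delta_0}$ just before step $T$. By (4.1) the total error is at most $\eta$. The last $\Delta$ cannot increase rank, so we omit it.

Channels of rank at most $k$ form a compact convex set, so we may condition on the kicks $\xi_s=n_sh$. The probability that $|\xi_s|>\delta$ for some $s<T$ is at most $T\gamma h^2/\delta^2\le\eta$. On that event we substitute any measure-and-prepare channel.

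From now on the kicks are fixed, with $|\xi_s|\le\delta$. The operator $U_s=Ue(n_s\hat q)$ satisfies (2.5) with $\tilde F+\xi_s$ in place of $\tilde F$. For a unit input $\psi$ and outcomes $y_0,\dots,y_T$, set

$$\psi_0=\chi_{\delta_0}(\hat q-y_0)\psi,\qquad\psi_{s+1}=\chi_\delta(\hat q-y_{s+1})U_s\psi_s.$$

### 4.2 The Curve Selected by a Record

Take $y_0,y_1\in[0,1)$, and define functions on the real line by

$$f_1=-y_0,\qquad\Phi_s=F+\xi_s+f_s,\qquad f_{s+1}=-\Phi_s^{-1}.$$

The kicked map carries the curve $p=f_s(q)$ to $p=f_{s+1}(q)$. By induction, $-\theta\le f_s'\le0$ and $\theta^{-1}\le\Phi_s'\le M:=\max F'$. For $j\ge2$,

$$f_{s+1}^{(j)}\circ\Phi_s=\frac{F^{(j)}+f_s^{(j)}}{(\Phi_s')^{j+1}}+(\text{terms in lower derivatives}).$$

So derivatives of every positive order are bounded uniformly in $s$.

Let $C_1=2\pi M+1$. For $s\ge1$, *retain* the outcome $y_{s+1}$ if it has a representative with $|y_{s+1}-\Phi_s(y_s)|<C_1\delta$, and use that representative. Otherwise discard the record. Distance from the curve is measured by

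$$X_s=S\,e(-f_s(\hat q))-1,$$

where functions of $q$ are evaluated at the representative nearest $y_s$.

**Lemma.** *Fix a retained record up to time $s$, with $1\le s<T$, and put $\mu_s=1/\Phi_s'(y_s)+C\delta$. Then*

$$\Big(\int_{\rm retained}\|X_{s+1}\psi_{s+1}\|^2dy_{s+1}\Big)^{1/2}\le\mu_s\|X_s\psi_s\|+\frac{Ch}\delta\|\psi_s\|,\tag{4.2}$$

$$\Big(\int_{\rm discarded}\|\psi_{s+1}\|^2dy_{s+1}\Big)^{1/2}\le\frac C\delta\|X_s\psi_s\|+\frac{Ch}{\delta^2}\|\psi_s\|.\tag{4.3}$$

*Proof.* Write $\Phi=\Phi_s$, $g=\Phi^{-1}$, $y=y_s$ and $y^*=\Phi(y)$. Let $K$ have kernel $[e(q'-\Phi(q))-1]\,U_s(q',q)$. By (2.5), $K=U_sX_s+O(h)$ in norm. For any function $b$,

$$X_s\,b(\hat q)=b(\hat q+h)X_s+b(\hat q+h)-b(\hat q).\tag{4.4}$$

Hence, for bounded $a$ and for $b$ Lipschitz on $|q-y|\le2\delta$,

$$\|a(\hat q)Kb(\hat q)\psi_s\|\le\|a\|_\infty\Big[\|b\|_\infty\|X_s\psi_s\|+Ch\big(\|b\|_\infty+{\rm Lip}\,b\big)\|\psi_s\|\Big].\tag{4.5}$$

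*Retained outcomes.* Let $I$ be the arc $|q'-y^*|\le(C_1+2)\delta$. By (2.5), and up to an operator of norm $O(h)$, the kernel of $1_IX_{s+1}U_s$ is

$$1_I(q')\,[e(g(q')-q)-1]\,U_s(q',q)=1_I(q')\,\beta(q',q)\,K(q',q),$$

where, for $q$ near $y$,

$$\beta(q',q)=\frac{e(g(q')-q)-1}{e(q'-\Phi(q))-1}.$$

The quotient is smooth. Indeed, with $v=q'-\Phi(q)$ we have $g(q')-q=v\int_0^1g'(\Phi(q)+\tau v)\,d\tau$. Thus $\beta$ has uniformly bounded derivatives on $|v|\le1/2$, and $\beta(y^*,y)=1/\Phi'(y)$.

In the variables $(q'-y^*)/\delta$ and $(q-y)/\delta$, the function $\beta-\beta(y^*,y)$ has $C^4$ norm $O(\delta)$ on a fixed box. Multiply it by a fixed smooth cutoff and expand in a Fourier series. On $I\times\{|q-y|\le2\delta\}$ this gives

$$\beta=\frac1{\Phi'(y)}+\sum_{j\in\mathbb Z^2}c_j\,a_j(q')\,b_j(q),$$

with $|a_j|=|b_j|=1$, ${\rm Lip}\,b_j\le C|j|/\delta$ and $|c_j|\le C\delta(1+|j|)^{-4}$. Summing (4.5) yields

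$$\|1_IX_{s+1}U_s\psi_s\|\le\mu_s\|X_s\psi_s\|+Ch\|\psi_s\|.$$

Now move the window through $X_{s+1}$ by (4.4). For retained outcomes the shifted window is supported in $I$. The commutator term has norm at most $h\|\chi_\delta'\|_2\|\psi_s\|$ in $L^2(dy_{s+1})$. This proves (4.2).

*Discarded outcomes.* Their windows lie in the set $B$ of points at distance at least $2\pi M\delta$ from $y^*$. Put

$$\alpha(q')=e(q'-y^*)-1,\qquad b(q)=e(\Phi(q)-y^*)-1,\qquad r=4\pi M\delta.$$

Then $|\alpha|\ge2r$ on $B$, while $|b|\le r$ for $|q-y|\le2\delta$. On these sets

$$U_s(q',q)=\sum_{j\ge0}\alpha(q')^{-j-1}\,K(q',q)\,(1+b(q))\,b(q)^j.$$

Summing (4.5) bounds $\|1_BU_s\psi_s\|$ by the right side of (4.3). ∎

### 4.3 Squeezing onto the Curve

Let $\|\cdot\|_*$ denote the norm in $L^2$ over retained records. We have $\|\psi_s\|_*\le1$. By (2.5), $X_1U_0=U_0[e(y_0-\hat q)-1]$, and so (4.4) gives

$$\|X_1\psi_1\|_*\le2\pi\delta_0+Ch/\delta\le C\delta_0.$$

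For small $\delta_*$ we have $\mu_s\le\theta_1:=(1+\theta)/2$. Then (4.2) gives $\|X_s\psi_s\|_*\le C\theta_1^s\delta_0+Ch/\delta$. By (4.3), the total probability of discarding is at most

$$C\big(\delta_0^2/\delta^2+Th^2/\delta^4\big)\le C\eta^2.\tag{4.6}$$

To obtain the sharp rate we compare the record with a true orbit. A retained record satisfies

$$y_{s+1}+y_{s-1}-F(y_s)=O(\delta),\qquad1\le s<T.$$

Fix $q_0=y_0$ and $q_T=y_T$, and minimize the strictly convex action $\sum_{s=1}^{T-1}W(q_s)-\sum_{s=0}^{T-1}q_sq_{s+1}$. The minimizer is an orbit segment $x_s=(q_s,-q_{s-1})$. Subtracting the two recursions where $|q_s-y_s|$ is largest gives

$$(\min F'-2)\max_s|q_s-y_s|\le C\delta.$$

The numbers $r_s=\Phi_s'(y_s)\ge\theta^{-1}$ satisfy $r_s=F'(y_s)-1/r_{s-1}+O(\delta)$ for $s\ge2$. Comparison with (2.2) gives $|r_s-J(x_s)|\le C(\delta+\theta^{2s})$. By (2.3), every retained record therefore has

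$$\mu_1\cdots\mu_{T-1}\le Ce^{-(\lambda_*-C\delta)T}.\tag{4.7}$$

The factors $\mu_s$ depend on the record, so we iterate (4.2) with weights. Put $w_T=1$ and $w_s=\mu_s\sup w_{s+1}$, the supremum being over retained $y_{s+1}$. Then $w_s$ depends only on the record up to time $s$, and $w_{s+1}\le w_s/\mu_s\le\theta_1^{T-1-s}$. Hence

$$\|w_{s+1}X_{s+1}\psi_{s+1}\|_*\le\|w_sX_s\psi_s\|_*+C\theta_1^{T-1-s}h/\delta.$$

The weight $w_1$ is bounded by (4.7). Summing over $s$ gives, for every unit input,

$$\|X_T\psi_T\|_*\le C\delta_0\,e^{-(\lambda_*-C\delta)T}+Ch/\delta.\tag{4.8}$$

### 4.4 The Final Measurement

Let $z$ be the outcome of the last $\mathcal M_{\delta_0}$. Its window $I_z$ contains $L\le3\delta_0N$ lattice points. On $I_z$ choose a phase with $\varphi(q+h)-\varphi(q)=f_T(q+h)$, and put $u=e(-\varphi)\psi_T$. Then

$$|u(q+h)-u(q)|=|(X_T\psi_T)(q)|.$$

The Neumann Laplacian on $L$ points has eigenvalues $4\sin^2(\pi j/2L)\ge(2j/L)^2$, for $0\le j<L$. Let $\Pi$ project onto its first $\min(k,L)$ eigenvectors, each multiplied by $e(\varphi)$. This projection depends on the record but not on the input, and

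$$\|1_{I_z}\psi_T-\Pi\psi_T\|\le\frac L{2k}\|1_{I_z}X_T\psi_T\|.$$

We have $\chi_{\delta_0}^2\le1/\delta_0$, and each $q$ lies in $I_z$ for a set of $z$ of length $2\delta_0$. So inserting $\Pi$ before the last window causes an error, in $L^2$ over all outcomes, of at most

$$\frac{C\delta_0N}k\|X_T\psi_T\|_*\le\frac{CN}{k\eta\gamma}e^{-(\lambda_*-C\delta)T}+\frac{C\delta_0}{k\delta}\le C\eta.\tag{4.9}$$

Let $\mathcal V$ be the isometry sending an input to its family of outputs, indexed by $(y_0,\dots,y_T,z)$. Define $\mathcal V'$ by inserting $\Pi$ on retained records and setting discarded ones to zero. Every component of $\mathcal V'$ has rank at most $k$. By (4.6) and (4.9), $\|\mathcal V-\mathcal V'\|\le C\eta$.

Divide $\mathcal V'$ by $1+C\eta$ to make it a contraction, and trace out the outcomes. The resulting map is within $O(\eta)$ of the channel of $\mathcal V$ in diamond norm, and loses probability $O(\eta)$. Restore the lost probability by preparing a fixed state, which adds only rank-one Kraus operators. This proves Proposition 2. ∎

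## 5. From Reversible to Irreversible Dynamics

### 5.1 Proof of the Theorem

Choose $\eta$ to be a small multiple of $\min(\varepsilon,1-\varepsilon)$, and put $T_0=\lfloor2\lambda_*^{-1}\log N\rfloor$.

For $T\le T_0$ and $\gamma\ge(\log N)^3$, both $T\gamma^{-1/2}$ and $\delta T=\eta^{-3/2}T^{3/2}\gamma^{-1/2}$ are bounded, and $\delta\le\delta_*$ for large $N$. Proposition 1(i), applied to the orbit (2.4), then gives (a). Proposition 2 gives (b).

At $T=T_0$ the rank bound is one for large $N$. Further evolution increases neither rank nor distance, so (b) holds at all later times. At those times (a) is empty.

The lower bound in (c) follows from (a) by decoding with $U^{-t}$. For the upper bound we use the standard Schmidt-number estimate [17]. Let $K_b$ be Kraus operators of rank at most $k$, and let $E_c$ and $D_a$ be those of the encoder and decoder. The entanglement fidelity is

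$$\frac1{d^2}\sum_{a,b,c}|{\rm Tr}\,D_aK_bE_c|^2\le\frac k{d^2}\sum_{a,b,c}\|D_aK_bE_c\|_{\rm HS}^2=\frac kd.\tag{5.1}$$

Our approximation changes the fidelity by at most $(1-\varepsilon)/2$. Hence $d_\varepsilon(t)\le2k/(1-\varepsilon)$.

If only $\gamma/\log N\to\infty$, then $\delta\to0$ uniformly for $T\le T_0$. The corrections in both exponents are $o(\log N)$, which gives the last assertion. ∎

The same estimates determine the usual quantum capacity $\mathcal Q$, defined by many parallel uses. For $(\log N)^6\le\gamma\le N$,

$$\mathcal Q(\Lambda^t)=\log\max(1,R_t)+O(\log\log N).\tag{5.2}$$

To see this, take $\eta=1/\log N$ in both propositions, so that $\delta T$ stays bounded for $T\le T_0$. A channel of rank at most $k$ has $\mathcal Q\le\log k$, by (5.1) applied to its tensor powers. Finally, channels with $N$-dimensional output at distance $O(\eta)$ have capacities differing by $O(\eta\log N+\eta\log(1/\eta))$ [18], which is $O(1)$ here.

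### 5.2 The Least Unstable Orbit versus the Typical One

Consider the perturbed cat map

$$F(q)=4q-\frac K{2\pi}\sin2\pi q,\qquad0\le K<2.$$

The bound $J\ge\theta^{-1}$ is attained at the fixed point $q=0$, so

$$\lambda_*={\rm arcosh}(2-K/2).$$

On the other hand $J>F'-1$ everywhere, so

$$\lambda_{\rm KS}\ge\int_0^1\log(3-K\cos2\pi q)\,dq=\log\frac{3+\sqrt{9-K^2}}2>0.96.$$

At $K=0$ the theorem places the transition of the hyperbolic map of [1] at $\log(N/\gamma)/\log(2+\sqrt3)+O(1)$.

As $K\to2$, the ratio $\lambda_{\rm KS}/\lambda_*$ diverges. Quantum information can thus outlive the time $\lambda_{\rm KS}^{-1}\log(h/\sigma^2)$ by an arbitrarily large factor, even in a uniformly hyperbolic system. This is consistent with [2], which concerns the entropy of typical states. The surviving states are exceptional ones that follow the least unstable orbit.

### 5.3 The Elliptic Map and the Kicked Rotor

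For the elliptic map, $W=0$. Then $U^2$ is the parity operator, which commutes with the noise, and $\Delta$ commutes with its Fourier conjugate. So $\Lambda^{2j}$ at noise strength $\gamma$ equals $\Lambda^2$ at strength $j\gamma$, up to parity.

The channel $\Lambda^2$ is independent of $W$ up to unitaries, because $e(NW(\hat q))$ commutes with $\Delta$. The theorem at $t=2$ therefore applies. It shows that $d_\varepsilon(2j)$ lies within constant factors of $N/(j\gamma)$ whenever $(\log N)^3\le j\gamma\le N$. The contrast seen numerically in [1] is thus a decay of the recoverable dimension as $1/t$ for the elliptic map and as $e^{-\lambda_*t}$ for the hyperbolic one.

For the kicked rotor on the torus, $F(q)=2q-(K/2\pi)\sin2\pi q$. Any elliptic periodic orbit satisfies the hypothesis of Proposition 1 with $\lambda=0$. An example is the origin for $0<K<4$. Whenever such an orbit exists, time reversal recovers a qubit for a time at least of order $(h/\sigma^2)^{1/4}$, however chaotic the rest of phase space may be.

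This last bound is one-sided. The matching upper bound of Section 4 uses $\min F'>2$, and I do not prove one for the rotor. Baths with dissipation or memory are also outside the present analysis.

## References

[1] K. Shiokawa and B. L. Hu, Phys. Rev. E **52**, 2497 (1995).

[2] W. H. Zurek and J. P. Paz, Phys. Rev. Lett. **72**, 2508 (1994).

[3] P. Bianucci, J. P. Paz and M. Saraceno, *Decoherence for classically chaotic quantum maps*, arXiv:quant-ph/0110033.

[4] A. S. Holevo, Probl. Inf. Transm. **44**, 171 (2008).

[5] L. Diósi and C. Kiefer, J. Phys. A **35**, 2675 (2002).

[6] O. Brodier and A. M. Ozorio de Almeida, *Symplectic evolution of Wigner functions in Markovian open systems*, arXiv:quant-ph/0304087.

[7] A. Fannjiang, S. Nonnenmacher and L. Wołowski, *Relaxation time of quantized toral maps*, arXiv:math-ph/0406055.

[8] F. Hernández, D. Ranard and C. J. Riedel, *Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians*, arXiv:2307.05326.

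[9] F. Hernández, D. Ranard and C. J. Riedel, *The threshold for quantum-classical correspondence is $D\sim\hbar^{4/3}$*, arXiv:2512.17623.

[10] E. P. Hanson, C. Rouzé and D. Stilck França, *Eventually entanglement breaking Markovian dynamics: structure and characteristic times*, arXiv:1902.08173.

[11] S. Singh and N. Datta, *Information transmission under Markovian noise*, arXiv:2409.17743.

[12] F. Faure, S. Nonnenmacher and S. De Bièvre, Commun. Math. Phys. **239**, 449 (2003).

[13] N. Anantharaman and S. Nonnenmacher, Ann. Inst. Fourier **57**, 2465 (2007).

[14] A. O. Lopes and Ph. Thieullen, *Sub-actions for Anosov diffeomorphisms*, Astérisque **287**, 135 (2003).

[15] E. Ott, T. M. Antonsen and J. D. Hanson, Phys. Rev. Lett. **53**, 2187 (1984).

[16] M. Horodecki, P. W. Shor and M. B. Ruskai, Rev. Math. Phys. **15**, 629 (2003).

[17] B. M. Terhal and P. Horodecki, Phys. Rev. A **61**, 040301 (2000).

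[18] D. Leung and G. Smith, Commun. Math. Phys. **292**, 201 (2009).
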